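\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
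\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pD}{{}^pD}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\alb}{alb}

\title[Mellin transforms of perverse sheaves]{Mellin transforms of perverse sheaves\\ on semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to direct summands, which coherent complexes on the character variety of a complex semi-abelian variety are Mellin transforms of $\bC$-perverse sheaves. They are the complexes which have finitely many stalks up to translation, with linear strata, and which satisfy the codimension bounds of Liu--Maxim--Wang. We show that direct summands cannot be avoided. We also decide for which semi-abelian varieties the Mellin transformation is exact for some coherent $t$-structure, and we list all families of cohomology jump loci of perverse sheaves.
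\end{abstract}

\maketitle

\section{Introduction}

A perverse sheaf on a commutative algebraic group can be studied through the cohomology of its twists by rank-one local systems. The Mellin transformation of Gabber--Loeser \cite{GL} assembles these cohomology groups into one coherent complex on the character variety. As for any transformation of Fourier type, a basic problem is to describe its image.

Strong necessary conditions are known. The cohomology jump loci of a constructible complex are finite unions of linear subvarieties \cite{Sch, BW20}, and those of a perverse sheaf satisfy codimension bounds. These bounds single out the perverse sheaves among constructible complexes. This goes back to Gabber--Loeser \cite{GL} for affine tori and to Schnell \cite{Sch} for abelian varieties, and it is the main theorem of Liu--Maxim--Wang \cite{LMW} for semi-abelian varieties. For codimension bounds on abelian varieties with other coefficients or ground fields, see \cite{BSS, RS}.

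All these results concern a complex which is already known to be a Mellin transform. In this paper we remove that hypothesis, and give a criterion which applies to an arbitrary coherent complex. The parallel question for holonomic $D$-modules on abelian varieties was raised in \cite{Sch}.

\subsection{Main results}
Let $G$ be a complex semi-abelian variety, with affine torus part of dimension $m$ and abelian part of dimension $g=g(G)$. Set
$$\Gamma=\Gamma_G=\bC[\pi_1(G)], \qquad X=\Char(G)=\Spec\Gamma\cong(\bC^*)^{m+2g}.$$
A closed point $\rho\in X$ is a character, with associated rank-one local system $L_\rho$. The \emph{cohomology jump loci} of $M\in D^b_{coh}(\Gamma)$ are the closed sets
$$\sV^i(M)=\{x\in X\mid H^i(M\otimes^L_\Gamma\kappa(x))\neq0\}.$$
The Mellin transformation $\sM_*:D^b_c(G,\bC)\to D^b_{coh}(\Gamma)$ is recalled in Section \ref{mellin}. The closed points of $\sV^i(G,\sF):=\sV^i(\sM_*(\sF))$ are the characters with $H^i(G,\sF\otimes L_\rho)\neq0$.

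A \emph{linear subvariety} of $X$ is a translate $V=\rho\cdot\Char(G/H)$, where $H\subset G$ is a semi-abelian subvariety. We write
$$a(V)=g(H),\qquad s(V)=\dim H,\qquad\text{so that}\quad \codim V=a(V)+s(V).$$
For a finite union $Z$ of linear subvarieties, $\codim_aZ$ and $\codim_{sa}Z$ denote the minima of $a$ and of $s$ over the components of $Z$. Both are $\infty$ if $Z$ is empty.

The jump loci record only the fibers of $M$. Our criterion uses its stalks. Let $R=\Gamma_\fm$ be the local ring of $X$ at the trivial character $\one$, and let $t_\rho$ be the translation by $\rho$.

\begin{defn}
The \emph{local type} of $M\in D^b_{coh}(\Gamma)$ at a character $\rho$ is the isomorphism class of
$$M_\rho:=(t_\rho^*M)\otimes_\Gamma R\in D^b(R).$$
A \emph{stratum} of $M$ is the set of all characters with a given local type. We call $M$ \emph{linearly constructible} if it has finitely many strata, and the closure of each stratum is a finite union of linear subvarieties.
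\end{defn}

\begin{theorem}\label{main}
A complex $M\in D^b_{coh}(\Gamma)$ is a direct summand of $\sM_*(\sF)$ for some $\sF\in D^b_c(G,\bC)$ if and only if $M$ is linearly constructible. In this case:
\begin{enumerate}
\item[(a)] $\sF$ can be chosen in $\pD^{\leq0}(G,\bC)$ $\iff$ $\codim_a\sV^i(M)\geq i$ for all $i\geq0$;
\item[(b)] $\sF$ can be chosen in $\pD^{\geq0}(G,\bC)$ $\iff$ $\codim_{sa}\sV^i(M)\geq -i$ for all $i\leq0$;
\item[(c)] $\sF$ can be chosen to be a perverse sheaf $\iff$ both bounds hold.
\end{enumerate}
\end{theorem}

To our knowledge, both implications of the first assertion are new even for affine tori and for abelian varieties. For affine tori the statement is particularly simple.

\begin{cor}\label{torus}
A finitely generated $\bC[t_1^{\pm1},\dots,t_m^{\pm1}]$-module is a direct summand of the Mellin transform of a perverse sheaf on $(\bC^*)^m$ if and only if it has finitely many local types.
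\end{cor}

\begin{rmk}
Linear constructibility does not follow from conditions on jump loci. The module
$$\bC[x^{\pm1},y^{\pm1},z^{\pm1}]\big/\big((x-1)^2,\ y-1-z(x-1)\big)$$
has Betti numbers $1,2,1$ at every point of its support $\{x=y=1\}$. So its jump loci, even with multiplicities, are those of a perverse sheaf. But its translated stalks at the points $(1,1,c)$ have pairwise distinct annihilators. Hence it is not a summand of a Mellin transform.
\end{rmk}

One would like to delete the words ``direct summand'' from Theorem \ref{main}. This is not possible, either globally or locally (see Examples \ref{global} and \ref{local}).

\begin{prop}\label{sharp}
\begin{enumerate}
\item[(i)] For $G=(\bC^*)^3$, there are two Zariski locally isomorphic $\Gamma$-modules, one of which is the Mellin transform of a perverse sheaf, while the other is not a Mellin transform.
\item[(ii)] If $G$ is a simple abelian surface, there is a complex satisfying all conditions of Theorem \ref{main} whose stalk at $\one$ is not the stalk of a Mellin transform.
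\end{enumerate}
\end{prop}

Liu--Maxim--Wang ask whether $\sM_*$ is $t$-exact for some $t$-structure on $D^b_{coh}(\Gamma)$. They rule out the $t$-structures of \cite{AB} when $G$ is the product of $(\bC^*)^4$ and an abelian surface \cite[Remark 6.7]{LMW}. The next result answers the question for every $G$ and for arbitrary $t$-structures. Its first part is used in the proof of Theorem \ref{main}.

\begin{theorem}\label{tstr}
\begin{enumerate}
\item[(a)] The derived category $D(\Gamma)$ of all $\Gamma$-modules has a $t$-structure for which $\sM_*$ is $t$-exact.
\item[(b)] The category $D^b_{coh}(\Gamma)$ has such a $t$-structure if and only if $G$ contains no semi-abelian subvarieties $H_1,H_2$ with
\begin{equation}\label{pair}
g(H_1)\geq g(H_2)+2\quad\text{and}\quad\dim H_2\geq\dim H_1+2.
\end{equation}
In particular, it has one if $g\leq1$ or $m\leq3$.
\end{enumerate}
\end{theorem}

\subsection{Applications}
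At the level of jump loci no summands are needed. The following three conditions were shown to be necessary in \cite{LMW}, and we prove that there are no others.

\begin{cor}\label{realize}
Let $Z^i\subset X$, $i\in\bZ$, be finite unions of linear subvarieties. There is a perverse sheaf $\sP$ on $G$ with $\sV^i(G,\sP)=Z^i$ for all $i$ if and only if:
\begin{enumerate}
\item $\codim_aZ^i\geq i$ and $\codim_{sa}Z^{-i}\geq i$ for all $i\geq0$;
\item $\cdots\subset Z^{-2}\subset Z^{-1}\subset Z^0\supset Z^1\supset Z^2\supset\cdots$;
\item each irreducible component $V$ of $Z^0$ lies in $Z^{a(V)}\cap Z^{-s(V)}$.
\end{enumerate}
\end{cor}

Theorem \ref{main} also controls the non-reduced structure of the jump loci of algebraic varieties. Let $\sL$ be the tautological local system of $\Gamma$-modules on $G$.

\begin{cor}\label{varieties}
Let $Y$ be a smooth connected complex quasi-projective variety, with Albanese map $\alb:Y\to G$. Let $N$ be one of the modules $H^i(Y,\alb^*\sL)$, or $\Gamma/J$ for a cohomology jump ideal $J$ of $R\Gamma(Y,\alb^*\sL)$. Then $N$ has finitely many stalks up to translation, and every associated prime of $N$, embedded or not, defines a linear subvariety.
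\end{cor}

\subsection{Summary}
Section \ref{alg} contains the commutative algebra. In Section \ref{mellin} we recall the results of \cite{BW20, LMW}, on which our proofs rely, and prove Theorem \ref{tstr}. In Section \ref{res} we resolve constructible complexes by perverse sheaves whose Mellin transforms are free modules. These resolutions are used in Section \ref{types} to show that Mellin transforms are linearly constructible, and in Section \ref{char} to prove the converse. The applications are proved in Section \ref{appl}.

\section{Local types of a complex of $\Gamma$-modules}\label{alg}

Finitely generated projective $\Gamma$-modules are free \cite{Sw}. So we may represent objects of $D^b_{coh}(\Gamma)$ by bounded complexes of finitely generated free modules.

\subsection{Strata}
\begin{lemma}\label{iso}
Let $E,E'$ be bounded complexes of finitely generated free $R$-modules, with equal ranks in each degree. The following are equivalent:
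\begin{enumerate}
\item[(i)] $E\cong E'$ in $D^b(R)$;
\item[(ii)] $E\cong E'$ as complexes;
\item[(iii)] $E/\fm^k\cong E'/\fm^k$ as complexes, for all $k$;
\item[(iv)] for all $k$ and all bounded complexes $N$ of finite-dimensional $\Gamma/\fm^k$-modules, the spaces of chain maps $N\to E/\fm^k$ and $N\to E'/\fm^k$ have the same dimension.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (ii) implies the other statements. Each complex is the sum of a minimal complex, which is determined by its class in $D^b(R)$, and a contractible one, which is then determined by the ranks. So (i) implies (ii).

Complexes of $\Gamma/\fm^k$-modules in a fixed range of degrees are modules over a finite-dimensional algebra. By Auslander's theorem \cite{Au, Bo}, a finite-dimensional module $Q$ over such an algebra is determined by the numbers $\dim\Hom(N,Q)$, with $N$ finite-dimensional. So (iv) implies (iii).

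To deduce (ii) from (iii), we argue as in \cite{Gu}. Consider the complex $(\Hom^\bullet,\partial)=\Hom^\bullet_R(E,E')$. By the Artin--Rees lemma, there is $k\geq1$ with $\partial(\Hom^0)\cap\fm^k\Hom^1\subset\partial(\fm\Hom^0)$. Lift an isomorphism modulo $\fm^k$ to $u\in\Hom^0$. Then $\partial u=\partial v$ with $v\in\fm\Hom^0$, and $u-v$ is an isomorphism of complexes by Nakayama's lemma.
\end{proof}

Let $h^M_{k,N}(\rho)$ be the dimension of the space of chain maps $N\to M_\rho/\fm^k$. By Lemma \ref{iso}, two characters have the same local type exactly when all these functions agree on them. Each $h^M_{k,N}$ is upper semicontinuous, since it is the dimension of the kernel of a matrix of regular functions.

\begin{prop}\label{strata}
If $M$ has finitely many local types, then each stratum is locally closed, and each of its connected components is open in a translated subtorus.
\end{prop}
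\begin{proof}
Finitely many functions $h^M_{k,N}$ separate the strata, so a stratum $S$ is locally closed. If $\rho,\sigma\in S$, then $t_\rho^*M\cong t_\sigma^*M$ on a Zariski neighborhood of $\one$. Hence $\rho^{-1}S$ and $\sigma^{-1}S$ agree near $\one$. In particular $S$ is smooth. If $\rho,\sigma$ lie in the same component $C$, we get $\rho^{-1}\overline C=\sigma^{-1}\overline C=:Y$. So the stabilizer of $Y$ contains the dense subset $\rho^{-1}C$ of $Y$. As $\one\in Y$, it equals $Y$, and $Y$ is a subtorus.
\end{proof}

A \emph{linear piece} is a non-empty open subset of a linear subvariety. By Proposition \ref{strata}, $M$ is linearly constructible if and only if $X$ is covered by finitely many linear pieces, on each of which the local type is constant. If $G$ is an affine torus, all translated subtori are linear, so this just means that $M$ has finitely many local types.

\begin{cor}\label{summand}
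If $M$ is linearly constructible, then so are $M^\vee=\RHom_\Gamma(M,\Gamma)$ and all direct summands of $M$. Moreover, each $\sV^i(M)$ is a finite union of linear subvarieties.
\end{cor}
\begin{proof}
The complexes $M$ and $M^\vee$ have the same strata, and $\sV^i(M)$ is a closed union of strata. Let $M=M'\oplus M''$. On a linear piece where $M$ has constant type, the upper semicontinuous functions $h^{M'}_{k,N}$ and $h^{M''}_{k,N}$ have constant sum. So both are constant.
\end{proof}

The next lemma is an analogue of Ephraim's theorem on isosingular loci \cite{Ep}.

\begin{lemma}\label{product}
Let $Y\subset X$ be a subtorus, with quotient map $q:X\to X/Y$. Suppose that the local type of $M$ is constant on an open neighborhood $S$ of $\one$ in $Y$. Then there is a bounded coherent complex $N$ on $X/Y$ such that $M\cong q^*N$ on a Zariski neighborhood of $\one$ in $X$.
\end{lemma}
\begin{proof}
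Write $X=Y\times Y'$ with $Y'\cong X/Y$, and let $N$ be the restriction of $M$ to $\{\one\}\times Y'$. Let $Y_k\subset Y$ and $Y'_k\subset Y'$ be defined by the $k$-th powers of the maximal ideals at $\one$. For $y\in S$, the differential of $M|_{\{y\}\times Y'_k}$ is a point $d(y)$ of an affine space. The algebraic group $K=\prod_iGL_{b_i}(\sO(Y_k'))$ acts on this space, where $b_i$ is the rank of $M^i$.

By Lemma \ref{iso}, and since $S$ is reduced, the morphism $d$ factors through the orbit $K\cdot d(\one)$. The orbit map is smooth, so $d|_{Y_k}$ lifts to $K$. Thus $M$ and $q^*N$ are isomorphic over $Y_k\times Y'_k$, and hence modulo $\fm^k$, for every $k$. Now apply Lemma \ref{iso} again.
\end{proof}

\subsection{Extension across a closed point}
Let $n=\dim R\geq1$. Let $\sS$ be a class of perfect complexes over $R$ which is closed under isomorphisms, shifts, finite direct sums and direct summands. Morphisms are now taken in $D(R)$.

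\begin{assumption}\label{ass}
\begin{enumerate}
\item[(1)] $\sS$ contains all perfect complexes with cohomology of finite length.
\item[(2)] If $B,C\in\sS$ and $\phi:B\to C$ is such that $\phi\circ\End(B)$ has finite colength in $\Hom(B,C)$, then $\Cone(\phi)\in\sS$.
\end{enumerate}
\end{assumption}

The following result is modeled on Takahashi's theorem that maximal Cohen--Macaulay modules which are locally free on the punctured spectrum are built from syzygies of the residue field \cite{Ta}. Here $\sS$ takes the place of the free modules.

\begin{prop}\label{extend}
Suppose that Assumption \ref{ass} holds. Let $M$ be a perfect complex over $R$, and let $f_1,\dots,f_n$ be a system of parameters such that each $f_j\cdot\mathrm{id}_M$ factors through an object of $\sS$. Then $M\in\sS$.
\end{prop}
\begin{proof}
Let $\sT$ be the class of all $C\in D(R)$ such that every morphism from a perfect complex to $C$ factors through an object of $\sS$. A sum of morphisms which factor in this way also does, and $\sT$ is closed under shifts and finite direct sums. It suffices to show that $M\in\sT$.

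\smallskip
\noindent\emph{Step 1. Let $Y\xrightarrow{\iota}B\xrightarrow{\beta}C\to Y[1]$ be a distinguished triangle with $B,C\in\sT$. If $\beta$ has a section after inverting any one of the $f_j$, then $Y\in\sT$.}

Let $\alpha:K\to Y$ with $K$ perfect. Factor $\iota\alpha$ as $K\xrightarrow{u}B_0\xrightarrow{b_0}B$ with $B_0\in\sS$. Since $\beta b_0u=0$, the map $\beta b_0$ factors through the perfect complex $\Cone(u)$. As $C\in\sT$, we can write $\beta b_0=c\phi_0$, where
$$\phi_0:B_0\to C_0,\qquad c:C_0\to C,\qquad C_0\in\sS,\qquad\phi_0u=0.$$
The functor $\Hom(C_0,-)$ commutes with localization. So for large $k$ there are $b_j:C_0\to B$ with $\beta b_j=f_j^kc$, for $1\leq j\leq n$. Put $B_1=B_0\oplus C_0^{\oplus n}$ and
$$\phi=(\phi_0,f_1^k,\dots,f_n^k):B_1\to C_0,\qquad b=(b_0,b_1,\dots,b_n):B_1\to B.$$
The module $\phi\circ\End(B_1)$ contains $f_j^k\Hom(B_1,C_0)$ for all $j$. Therefore $Y_1=\Cone(\phi)[-1]$ lies in $\sS$.

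Since $\beta b=c\phi$, the pair $(b,c)$ extends to a morphism of triangles, with third component $y:Y_1\to Y$. The map $(u,0):K\to B_1$ is killed by $\phi$, so it lifts to $\alpha_1:K\to Y_1$. Then $\iota(\alpha-y\alpha_1)=0$. Hence $\alpha-y\alpha_1$ factors through $C[-1]\in\sT$, and so through an object of $\sS$. The same is then true for $\alpha$.

\smallskip
\noindent\emph{Step 2.} Consider the exact \v Cech complex
$$0\to R\to\check C^1\to\cdots\to\check C^n\to H^n_\fm(R)\to0,\qquad\check C^i=\bigoplus_{j_1<\dots<j_i}R[(f_{j_1}\cdots f_{j_i})^{-1}].$$
Cut it into sequences $0\to Z^i\to\check C^i\to Z^{i+1}\to0$, with $Z^1=R$ and $Z^{n+1}=H^n_\fm(R)$. They split after inverting any $f_j$, since the \v Cech complex becomes contractible.

If $f$ is a multiple of some $f_j$, a map from a perfect complex $K$ to $M[f^{-1}]$ has the form $(fv)/f^k$ with $v:K\to M$. So $M\otimes\check C^i\in\sT$ for $i\geq1$. Since $H^n_\fm(R)$ is a union of modules of finite length, Assumption \ref{ass}(1) gives $M\otimes Z^{n+1}\in\sT$. By Step 1 and descending induction, $M\otimes Z^i\in\sT$ for all $i\geq1$. The case $i=1$ is our claim.
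\end{proof}

\section{Mellin transformation and $t$-structures}\label{mellin}

\subsection{Known results}
Let $\sL=\sL_G$ be the rank-one local system of $\Gamma$-modules with monodromy $\pi_1(G)\subset\Gamma^*$. For $\sF\in D^b_c(G,\bC)$, set
$$\sM_*(\sF)=R\Gamma(G,\sF\otimes_\bC\sL),\qquad\sM_!(\sF)=R\Gamma_c(G,\sF\otimes_\bC\sL).$$
We call a complex isomorphic to some $\sM_!(\sF)$ a \emph{$!$-transform}. Let $\sF^\vee$ be the pullback of the Verdier dual of $\sF$ by the inversion of $G$. Let $\sF*\sF'=R\mu_!(\sF\boxtimes\sF')$, where $\mu$ is the group law. The projection formula, Verdier duality and the K\"unneth formula give natural isomorphisms (cf.\ \cite[Section 3.1]{GL}, \cite[Section 4]{LMW}):
\begin{align}
t_\rho^*\sM_!(\sF)\otimes^L_\Gamma N&\cong R\Gamma_c\big(G,\sF\otimes L_\rho\otimes(\sL\otimes_\Gamma N)\big),\label{fiber}\\
\sM_!(Rf_!\sF)&\cong\sM_!(\sF)\otimes^L_{\Gamma_G}\Gamma_{G'},\label{push}\\
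\sM_!(\sF)^\vee&\cong\sM_*(\sF^\vee),\label{dual}\\
\sM_!(\sF*\sF')&\cong\sM_!(\sF)\otimes^L_\Gamma\sM_!(\sF').\label{conv}
\end{align}
Here $N$ is a $\Gamma$-module and $f:G\to G'$ is a homomorphism of semi-abelian varieties. The isomorphism \eqref{conv} makes $\sM_!$ a symmetric monoidal functor. By \eqref{fiber}, translates of $!$-transforms are $!$-transforms.

\begin{theorem}\label{known}
Let $\sF\in D^b_c(G,\bC)$.
\begin{enumerate}
\item[(i)] \textup{(\cite{BW20}, \cite[Theorem 5.3]{LMW})} Each $\sV^i(G,\sF)$ is a finite union of linear subvarieties.
\item[(ii)] \textup{(\cite[Theorem 1.1]{LMW})} $\sF$ lies in $\pD^{\leq0}$ if and only if $\codim_a\sV^i(G,\sF)\geq i$ for all $i\geq0$. It lies in $\pD^{\geq0}$ if and only if $\codim_{sa}\sV^i(G,\sF)\geq-i$ for all $i\leq0$.
\item[(iii)] \textup{(\cite[Theorem 4.3(ii)]{LMW})} If $\sF\in\pD^{\geq0}$, then $\sM_!(\sF)\in D^{\geq0}(\Gamma)$.
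\end{enumerate}
\end{theorem}

Write $\sV^i_c(\sF)=\sV^i(\sM_!(\sF))=\sV^{-i}(G,\sF^\vee)$. These sets are again finite unions of linear subvarieties. By (ii),
\begin{equation}\label{gv}
\sV^i_c(\sF)=\emptyset\text{ for all }i>0\ \Longrightarrow\ \sF\in\pD^{\leq0}\ \Longrightarrow\ \sV^i_c(\sF)\neq X\text{ for all }i>0,
\end{equation}
and likewise for $i<0$ and $\pD^{\geq0}$. By Nakayama's lemma, the first condition in \eqref{gv} is equivalent to $\sM_!(\sF)\in D^{\leq0}(\Gamma)$.

\subsection{Construction of $t$-structures}
We use the following results of Alonso--Jerem\'ias--Saor\'in \cite[Sections 3 and 6]{AJS}; see also \cite{AB, Ka}. Let $p:\Spec\Gamma\to\bZ$ be a function which does not decrease under specialization. Then $D(\Gamma)$ has a $t$-structure with
\begin{align*}
D_p^{\leq0}&=\{M\mid H^i(M)_x=0\text{ whenever }i>p(x)\},\\
D_p^{\geq0}&=\{M\mid R\Gamma_{\{p\geq i\}}M\in D^{\geq i}\text{ for all }i\}.
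\end{align*}
It restricts to $D^b_{coh}(\Gamma)$ if and only if $\bar p=\codim-p$ also does not decrease under specialization. Every $t$-structure on $D^b_{coh}(\Gamma)$ with nonzero heart is such a restriction.

For $M\in D^b_{coh}(\Gamma)$, membership in $D_p^{\geq0}$ means that $M$ has depth at least $p(x)$ at every point $x$. By Nakayama's lemma and the Auslander--Buchsbaum formula,
\begin{equation}\label{fiberwise}
\begin{aligned}
M\in D_p^{\leq0}&\iff i\leq p(x)\text{ for all $i$ and all }x\in\sV^i(M),\\
M\in D_p^{\geq0}&\iff i\geq-\bar p(x)\text{ for all $i$ and all }x\in\sV^i(M).
\end{aligned}
\end{equation}
Call $p$ \emph{adapted} if $p(x)\geq a(V)$ and $\bar p(x)\geq s(V)$ for every linear subvariety $V$ and every $x\in V$. Both inequalities are then equalities at the generic point $\eta_V$. So \eqref{fiberwise} and Theorem \ref{known} give the following.

\begin{lemma}\label{adapted}
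Let $p$ be adapted, and suppose that all $\sV^i(M)$ are finite unions of linear subvarieties. Then $M\in D_p^{\leq0}$, resp.\ $M\in D_p^{\geq0}$, if and only if $M$ satisfies the bound in Theorem \ref{main}(a), resp.\ (b). In particular, $\sM_*$ is $t$-exact for $p$.\qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tstr}]
If $V\subset W$ are linear, the subgroup attached to $W$ lies in the one attached to $V$. So $a(V)\geq a(W)$ and $s(V)\geq s(W)$.

(a) The identity component of $\Char(G/H)\cap\Char(G/H')$ is $\Char(G/(H+H'))$. Hence each $x\in\Spec\Gamma$ lies in a smallest linear subvariety $\langle x\rangle$. The function $p(x)=a(\langle x\rangle)$ does not decrease under specialization. If $x\in V$, then $p(x)\geq a(V)$ and
$$\bar p(x)\geq\codim\langle x\rangle-a(\langle x\rangle)=s(\langle x\rangle)\geq s(V).$$
So $p$ is adapted.

(b) Suppose that $p$ defines a $t$-structure on $D^b_{coh}(\Gamma)$ for which $\sM_*$ is $t$-exact. Let $V=\Char(G/H)$. The jump loci of the perverse sheaf $\bC_H[\dim H]$ equal $V$ in all degrees from $-s(V)$ to $a(V)$. By \eqref{fiberwise}, $p(\eta_V)=a(V)$ and $\bar p(\eta_V)=s(V)$.

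Let $H_1,H_2$ satisfy \eqref{pair}, and put $V_j=\Char(G/H_j)\neq X$. As in \cite[Remark 6.7]{LMW}, cut $X$ successively by general hypersurfaces of large degree containing $V_1\cup V_2$. By Bertini's theorem we reach an irreducible variety which contains $V_1\cup V_2$ and has dimension $\dim(V_1\cup V_2)+1$. Let $z$ be its generic point. If $\dim V_1\geq\dim V_2$, then $g(H_1)-1\leq p(z)\leq g(H_2)$. Otherwise $\dim H_2-1\leq\bar p(z)\leq\dim H_1$. Both contradict \eqref{pair}.

Conversely, suppose that no pair satisfies \eqref{pair}. A \emph{chain} is a finite sequence of points, each of which is an immediate specialization or an immediate generalization of the previous one. Define
$$p(x)=\min\{a(W)+d\}.$$
The minimum is over all linear $W$ and all chains from $\eta_W$ to $x$, and $d$ is the number of specializations in the chain. Under an immediate specialization $p$ increases by $0$ or $1$. So $p$ defines a $t$-structure on $D^b_{coh}(\Gamma)$, and it is adapted provided that $p(\eta_V)=a(V)$ for all linear $V$.

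Clearly $p(\eta_V)\leq a(V)$. If the inequality is strict, there is a chain from some $\eta_W$ to $\eta_V$, with $d$ specializations and $u$ generalizations, such that $a(V)-a(W)>d$. Since $\codim V-\codim W=d-u$, we also have $s(W)-s(V)>u$. If $d=0$ then $W\subset V$, and if $u=0$ then $V\subset W$. Both cases contradict the monotonicity of $a$ and $s$. So $d,u\geq1$, and the subgroups attached to $V$ and $W$ satisfy \eqref{pair}, a contradiction.
\end{proof}

\begin{cor}\label{faithful}
The functors $\sM_*$ and $\sM_!$ are faithful on $\Perv(G,\bC)$.
\end{cor}
\begin{proof}
If $\sM_*(\sF)=0$, then all shifts of $\sF$ are perverse by Theorem \ref{known}(ii), so $\sF=0$. Thus $\sM_*$ is an exact functor from $\Perv(G,\bC)$ to the heart in Theorem \ref{tstr}(a) which kills no nonzero object. Such a functor is faithful. For $\sM_!$, use \eqref{dual}.
\end{proof}

\section{Resolutions by free perverse sheaves}\label{res}

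\begin{defn}
A complex $\sP\in D^b_c(G,\bC)$ is \emph{free} if $\sM_!(\sP)$ is a free module in degree zero. Equivalently, $\sV^i_c(\sP)=\emptyset$ for all $i\neq0$.
\end{defn}

Free complexes are perverse by \eqref{gv}. They are closed under direct sums, direct summands and convolution. In this section we show that there are enough of them.

\begin{lemma}\label{adjoint}
\begin{enumerate}
\item[(i)] Let $N\in D^b_{coh}(\Gamma)$ have cohomology of finite length. There is $\sF_N\in D^b_c(G,\bC)$ with $\sM_!(\sF_N)\cong N$, such that every morphism $\sM_!(\sF)\to N$ is induced by a morphism $\sF\to\sF_N$.
\item[(ii)] Let $f:G\to G'=G/H$ be the quotient by a semi-abelian subvariety. Then $\sM_!(f^!\sF')\cong\sM_!(\sF')$ in $D(\Gamma_G)$, naturally in $\sF'\in D^b_c(G',\bC)$. The unit $\sF\to f^!Rf_!\sF$ induces the natural map $\sM_!(\sF)\to\sM_!(\sF)\otimes^L_{\Gamma_G}\Gamma_{G'}$.
\end{enumerate}
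\end{lemma}
\begin{proof}
(i) By Verdier duality, $\sM_!$ has the right adjoint $N\mapsto\sF_N=\sL^{-1}\otimes_\Gamma N[2\dim G]$ on complexes of sheaves. For our $N$, the complex $\sF_N$ is constructible. It remains to see that the counit is an isomorphism, and we may assume that $N$ is a module. By Poincar\'e duality,
$$H^{-i}(\sM_!(\sF_N))=H_i(\pi_1(G),\Gamma\otimes_\bC N),$$
where $\gamma$ acts by $\gamma\otimes\gamma^{-1}$. This representation is free, and multiplication identifies its coinvariants with $N$.

(ii) The map $\sL_G\to f^*\sL_{G'}$ and the trace give a morphism $Rf_!\sL_G[2\dim H]\to\sL_{G'}$. It is an isomorphism on stalks, because $H_*(\pi_1(H),\Gamma_G)$ is $\Gamma_{G'}$ in degree zero. By the projection formula, the composite
$$\sM_!(f^!\sF')\to\sM_!(Rf_!f^!\sF')\to\sM_!(\sF')$$
of the natural map from \eqref{push} and the counit is an isomorphism. The last claim follows from the triangle identity of the adjunction.
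\end{proof}

We next realize the standard truncations of a $!$-transform. The idea of modifying a complex along one linear subvariety at a time was used for abelian varieties by Schnell \cite[Section 20]{Sch}; see also \cite{Yu}.

\begin{prop}\label{truncate}
For every $\sF\in D^b_c(G,\bC)$ there is a morphism $\sF'\to\sF$ in $D^b_c(G,\bC)$ which identifies $\sM_!(\sF')$ with $\tau_{\leq0}\sM_!(\sF)$.
\end{prop}
\begin{proof}
We use induction on $\dim G$. By Theorem \ref{known}(iii), we may replace $\sF$ by ${}^p\tau_{\leq0}\sF$. By \eqref{gv}, the modules $H^k(\sM_!(\sF))$ with $k>0$ are then torsion. If they all vanish, as happens when $\dim G=0$, we are done. Otherwise let $N=H^k(\sM_!(\sF))$ be the top nonzero one. It suffices to remove $N$ without changing the other cohomology modules.

Let $V\neq X$ be a linear subvariety, with ideal $I_V$. We claim that there is $\sF_1\to\sF$ which induces the inclusion $I_VN\subset N$ in degree $k$ and isomorphisms in all other degrees. After a twist, $V=\Char(G')$ for a quotient $f:G\to G'$ with $\dim G'<\dim G$. By \eqref{push} and the induction hypothesis, there is a morphism $Rf_!\sF\to\sF''$ inducing
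$$\sM_!(Rf_!\sF)\to\tau_{\geq k}\sM_!(Rf_!\sF)=(N/I_VN)[-k].$$
By Lemma \ref{adjoint}(ii), we can take $\sF_1=\Cone(\sF\to f^!\sF'')[-1]$.

The support of $N$ is $\sV^k_c(\sF)$, a finite union of proper linear subvarieties. So $N$ is killed by a finite product of ideals $I_V$, and finitely many applications of the claim remove it.
\end{proof}

The following is a form of Beilinson's basic lemma \cite[Lemma 3.3]{Be}.

\begin{lemma}\label{basic}
For every $\sP\in\Perv(G,\bC)$ there are exact sequences of perverse sheaves
$$0\to\sP\to\sP_*\to\sP'\to0,\qquad0\to\sP'\to\sP_!\to\sP\to0,$$
such that $\sV^i_c(\sP_*)=\emptyset$ for $i>0$ and $\sV^i_c(\sP_!)=\emptyset$ for $i<0$.
\end{lemma}
\begin{proof}
Choose a projective compactification of $G$ whose boundary is a Cartier divisor. It gives a locally closed embedding $u:G\to\bP^N$ which is an affine morphism. Choose a Whitney stratification of $\bP^N$ adapted to $G$ and to $u_!\sP$, and a hyperplane $\overline Y$ transverse to all strata. Let $i$ and $j$ be the inclusions of $G\cap\overline Y$ and of its complement in $G$. By transversality, $\sP'=i_*i^*\sP[-1]\cong i_*i^!\sP[1]$ is perverse. This gives the two sequences, with $\sP_*=Rj_*j^*\sP$ and $\sP_!=j_!j^*\sP$.

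Since $G\setminus\overline Y$ is affine, the claim on $\sP_!$ is Artin vanishing. For any $\rho$, the perverse sheaf $K=u_!(\sP\otimes L_\rho)$ is constructible for the same stratification. Let $\bar\imath,\bar\jmath$ be the inclusions of $\overline Y$ and $\bP^N\setminus\overline Y$ in $\bP^N$. Then $\bar\imath^!K\cong\bar\imath^*K[-2]$, so $R\bar\jmath_*\bar\jmath^*K$ has zero stalks outside $G$ and equals $u_!(\sP_*\otimes L_\rho)$. Hence $H^k_c(G,\sP_*\otimes L_\rho)=H^k(\bP^N\setminus\overline Y,K)$, which vanishes for $k>0$ by Artin vanishing.
\end{proof}

\begin{theorem}\label{cover}
Let $\sF\in D^b_c(G,\bC)$, and let $J\subset H^0(\sM_!(\sF))$ be a submodule of finite colength. There are a free perverse sheaf $\sE$ and a morphism $\sE\to\sF$ such that $\sM_!(\sE)\to H^0(\sM_!(\sF))$ has image $J$.
\end{theorem}
\begin{proof}
Let $I$ be the injective hull of $H^0(\sM_!(\sF))/J$. The quotient map comes from a morphism $\sM_!(\sF)\to I$. This factors through a submodule $N\subset I$ of finite length, since $\sM_!(\sF)$ is perfect. By Lemma \ref{adjoint}(i), it is induced by some $\sF\to\sF_N$. Replacing $\sF$ by $\Cone(\sF\to\sF_N)[-1]$, we may assume that $J=H^0(\sM_!(\sF))$. By Proposition \ref{truncate}, we may also assume that $\sM_!(\sF)\in D^{\leq0}$.

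Then $\sF\in\pD^{\leq0}$ by \eqref{gv}. Under Beilinson's equivalence $D^b(\Perv(G,\bC))\cong D^b_c(G,\bC)$ \cite{Be}, we can represent $\sF$ by a complex of perverse sheaves $\sQ^{-k}\to\dots\to\sQ^0$. For $i=-k,\dots,-1$ in turn, replace $\sQ^i$ by $(\sQ^i)_*$, and $\sQ^{i+1}$ by the pushout along $\sQ^i\hookrightarrow(\sQ^i)_*$. This gives a quasi-isomorphic complex with $\sM_!(\sQ^i)\in D^{\leq0}$ for all $i<0$. The cone of $\sQ^0\to\sF$ now has its $!$-transform in $D^{\leq-1}$. Hence $\sP=\sQ^0$ satisfies $\sM_!(\sP)\in D^{\leq0}$, and $H^0(\sM_!(\sP))$ surjects onto $H^0(\sM_!(\sF))$.

Apply Lemma \ref{basic} to $\sP$. The first sequence shows that $\sM_!(\sP')\in D^{\leq0}$. The second then shows that $\sM_!(\sP_!)\in D^{\leq0}$, so that $\sP_!$ is free. It also shows that $\sM_!(\sP_!)$ surjects onto $H^0(\sM_!(\sP))$. Take $\sE=\sP_!$.
\end{proof}

If $\sP^\bullet$ is a complex of free perverse sheaves, we write $\sM_!(\sP^\bullet)$ for the complex of free modules obtained by applying $\sM_!$ to each term.

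\begin{cor}\label{resolution}
A complex $M$ is a $!$-transform if and only if $M\cong\sM_!(\sP^\bullet)$ for a bounded complex $\sP^\bullet$ of free perverse sheaves. If $M$ has Tor-amplitude in $[-c,0]$, then $\sP^\bullet$ can be chosen in these degrees.
\end{cor}
\begin{proof}
Let $M=\sM_!(\sF_0)$. After a shift, $M$ has Tor-amplitude in $[-c,0]$. Theorem \ref{cover} gives triangles $\sF_{i+1}\to\sP_i\to\sF_i\xrightarrow{+1}$ for $0\leq i<c$, where $\sP_i$ is free and $\sM_!(\sP_i)$ surjects onto $H^0(\sM_!(\sF_i))$. Inductively, $\sM_!(\sF_i)$ has Tor-amplitude in $[i-c,0]$. So $\sP_c:=\sF_c$ is free, and the composites $\sP_{i+1}\to\sF_{i+1}\to\sP_i$ form a complex.

A morphism from a complex of free modules in degrees $\leq0$ to a module is determined by its restriction to the degree zero term. Descending induction on $i$ therefore identifies $\sM_!(\sF_i)$ with $\sM_!(\sP_c\to\dots\to\sP_i)$, compatibly with the maps from $\sM_!(\sP_i)$.

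Conversely, the stupid truncations of a given complex $\sP^\bullet$ yield triangles of the same form in $D^b(\Perv(G,\bC))\cong D^b_c(G,\bC)$, and the same induction applies.
\end{proof}

\section{Local types of Mellin transforms}\label{types}

Generic twisted cohomology is the fiber functor in the Tannakian formalism of \cite{GL, KW}. We compare these functors on a quotient of $G$, while keeping track of all infinitesimal directions in $X$.

\begin{theorem}\label{necessary}
For every $\sF\in D^b_c(G,\bC)$, the complexes $\sM_!(\sF)$ and $\sM_*(\sF)$ are linearly constructible.
\end{theorem}
\begin{proof}
By \eqref{dual} and Corollaries \ref{summand} and \ref{resolution}, it suffices to treat $M=\sM_!(\sP^\bullet)$, where $\sP^\bullet$ is a bounded complex of free perverse sheaves. We show that on every linear subvariety $V$, the local type of $M$ is constant outside a finite union of proper linear subvarieties of $V$. The theorem then follows by induction on $\dim V$.

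After a twist, $V=\Char(G')$ for a quotient $f:G\to G'=G/H$. By \eqref{push}, each $Rf_!\sP^i$ is free on $G'$, hence perverse. Let $\Sigma$ be the finite set of composition factors of these perverse sheaves. Let $\sA\subset\Perv(G',\bC)$ be the abelian subcategory of objects whose composition factors lie in $\Sigma$. Put
$$U=V\setminus\bigcup_{\sQ\in\Sigma}\ \bigcup_{j\neq0}\sV^j_c(\sQ).$$
By Theorem \ref{known}(i) and \eqref{gv}, we have removed finitely many proper linear subvarieties of $V$. For $\rho\in U$ and $\sQ\in\sA$, the groups $H^j_c(G',\sQ\otimes L_\rho)$ vanish for $j\neq0$. So
$$\omega_\rho=H^0_c(G',-\otimes L_\rho)$$
is an exact functor on $\sA$. The dimension of $\omega_\rho(\sQ)$ is the Euler characteristic of a fiber of the perfect complex $\sM_!(\sQ)$, so it does not depend on $\rho\in U$.

Fix $k\geq1$ and set $\sQ^i=Rf_!(\sP^i\otimes\sL/\fm^k)$. The local system $\sL/\fm^k$ is unipotent. So $\sQ^i$ is an iterated extension of copies of $Rf_!\sP^i$, and it lies in $\sA$ for every $k$. Thus $\sQ^\bullet$ is a complex in $\sA$ with an action of $\Gamma/\fm^k$. By \eqref{fiber},
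$$\omega_\rho(\sQ^\bullet)\cong M_\rho/\fm^k$$
as complexes of $\Gamma/\fm^k$-modules.

Let $N$ be a bounded complex of finite-dimensional $\Gamma/\fm^k$-modules, and let $\gamma_1,\dots,\gamma_n$ generate $\pi_1(G)$. Let $\sQ_N\in\sA$ be the kernel of the map
$$\bigoplus_i(N^i)^*\otimes_\bC\sQ^i\longrightarrow\bigoplus_i\big((N^i)^*\otimes_\bC\sQ^i\big)^{\oplus n}\oplus\bigoplus_i(N^i)^*\otimes_\bC\sQ^{i+1}$$
given by the commutators with the $\gamma_j$ and with the differential. By exactness, $\omega_\rho(\sQ_N)$ is the space of chain maps $N\to M_\rho/\fm^k$. Hence $h^M_{k,N}(\rho)=\dim\omega_\rho(\sQ_N)$ is constant on $U$. Since $U$ depends on neither $k$ nor $N$, Lemma \ref{iso} shows that the local type is constant on $U$.
\end{proof}

\section{Characterization of Mellin transforms}\label{char}

To prove the converse of Theorem \ref{necessary}, we verify Assumption \ref{ass} for summands of stalks of $!$-transforms. The difficulty is that a morphism between $!$-transforms need not come from a morphism of constructible complexes. We realize enough morphisms after convolving source and target with free perverse sheaves. Convolution on $D^b_c(G,\bC)$ is not rigid when $m>0$, so we first construct a substitute for duals from exterior powers.

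\begin{lemma}\label{weakdual}
Let $\sP^\bullet$ be a bounded complex of free perverse sheaves, and $B=\sM_!(\sP^\bullet)$. There are another such complex $\sP^\dagger$, a free perverse sheaf $\sD$ with $\sM_!(\sD)\cong\Gamma$, and a chain map $e:\sP^\dagger*\sP^\bullet\to\sD$ which $\sM_!$ takes to the evaluation map $\Hom^\bullet_\Gamma(B,\Gamma)\otimes B\to\Gamma$.
\end{lemma}
\begin{proof}
Let $\sP=\bigoplus_i\sP^i$, and let $r$ be the rank of $E=\sM_!(\sP)$. We may assume that $r\geq1$. Let $\bigwedge^k\sP$ be the image of the antisymmetrizing idempotent on the convolution power $\sP^{*k}$. It is free, with $!$-transform $\bigwedge^kE$. Put $\sD=\bigwedge^r\sP$, fix an isomorphism $\bigwedge^rE\cong\Gamma$, and let $e:\bigwedge^{r-1}\sP*\sP\to\sD$ be the antisymmetrization. Then $\sM_!(e)$ is the wedge product, which identifies $\bigwedge^{r-1}E$ with the dual of $E$.

An endomorphism $u$ of $\sP$ acts as a derivation $u'$ on $\bigwedge^{r-1}\sP$. Denoting the induced maps of modules by the same letters, we have
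$$u'(\alpha)\wedge b+\alpha\wedge u(b)=\tr(u)\,\alpha\wedge b\qquad\text{for }\alpha\in\textstyle\bigwedge^{r-1}E,\ b\in E.$$
If $\tr(u)\in\Gamma$ is a constant, then $\tr(u)-u'$ is an endomorphism of $\bigwedge^{r-1}\sP$, and it induces the transpose of $u$.

This applies to the projections onto the $\sP^i$, whose traces are integers, and to the differentials, whose traces are zero. By Corollary \ref{faithful}, identities between morphisms of perverse sheaves can be checked after applying $\sM_!$. So the transposed projections define a grading of $\bigwedge^{r-1}\sP$. The transposed differentials, with the usual signs, make it a complex $\sP^\dagger$ for which $e$ is a chain map.
\end{proof}

\begin{prop}\label{cones}
Let $B,C$ be $!$-transforms, and let $J\subset\Hom_{D(\Gamma)}(B,C)$ be a submodule of finite colength. Then $J$ has generators $\psi_1,\dots,\psi_r$ such that the cone of $\psi=(\psi_1,\dots,\psi_r):B^{\oplus r}\to C$ is a $!$-transform.
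\end{prop}
\begin{proof}
Write $B=\sM_!(\sP^\bullet)$ and $C=\sM_!(\sQ^\bullet)$ as in Corollary \ref{resolution}. Let $K^\bullet$ be the total complex $\sQ^\bullet*\sP^\dagger$, so that $\sM_!(K^\bullet)=\Hom^\bullet_\Gamma(B,C)$. Put $\sF=\Cone(K^0\to K^1)[-1]$. Then $H^0(\sM_!(\sF))$ is the module of chain maps $B\to C$. The chain maps whose classes lie in $J$ form a submodule $\tilde J$ of finite colength.

Theorem \ref{cover} gives $\sE\to\sF$, with $\sM_!(\sE)\cong\Gamma^{\oplus r}$ mapping onto $\tilde J$. The composite $\sE\to\sF\to K^0$ defines a chain map $\sE\to K^\bullet$. Consider the map of complexes of free perverse sheaves
$$\sE*\sP^\bullet\longrightarrow\sQ^\bullet*\sP^\dagger*\sP^\bullet\xrightarrow{\ 1*e\ }\sQ^\bullet*\sD.$$
It induces a map $\psi:B^{\oplus r}\to C$ whose components generate $J$. Now apply Corollary \ref{resolution} to its mapping cone.
\end{proof}

Let $\sS=\sS_G$ be the class of direct summands of the stalks $B\otimes_\Gamma R$, where $B$ is a $!$-transform.

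\begin{cor}\label{satisfied}
The class $\sS$ satisfies Assumption \ref{ass}.
\end{cor}
\begin{proof}
Condition (1) follows from Lemma \ref{adjoint}(i). Let $\phi:B\to C$ be as in (2). Choose $B',C'$ such that $\tilde B=B\oplus B'$ and $\tilde C=C\oplus C'$ are stalks of $!$-transforms.

Let $J\subset\Hom(\tilde B,\tilde C)$ be any submodule of finite colength. It is the localization of a submodule of finite colength over $\Gamma$. So Proposition \ref{cones} gives a map $\psi:\tilde B^{\oplus r}\to\tilde C$ whose components generate $J$ and whose cone lies in $\sS$.

Suppose first that $B'=C'=0$, and take $J=\phi\circ\End(B)$. Then $\phi$ and $\psi$ factor through each other. Computing the cone of $(\phi,\psi):B\oplus B^{\oplus r}\to C$ in two ways gives
\begin{equation}\label{schanuel}
\Cone(\phi)\oplus B^{\oplus r}[1]\cong\Cone(\psi)\oplus B[1].
\end{equation}
Hence $\Cone(\phi)\in\sS$.

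This case already suffices for Proposition \ref{extend}. Indeed, a map which factors through an object of $\sS$ factors through the stalk of a $!$-transform. So in Step 1 of its proof we may take $B_0$ and $C_0$, and hence $B_1$, to be such stalks. Thus Proposition \ref{extend} holds for $\sS$, and this is the only consequence used below.

For completeness we deduce the general case of (2). By hypothesis, $\phi\circ\End(B)$ and $\Hom(B,C)$ agree on the punctured spectrum of $R$. Choose generators of $\Hom(B,C)$, and let $\psi_0:B^{\oplus r}\to C$ be the resulting map. As in \eqref{schanuel}, $\Cone(\phi)$ is locally on the punctured spectrum a summand of $\Cone(\psi_0)\oplus B[1]$. Spread these data out to a neighborhood $W$ of $\one$. The objects $B$ and $C$ are summands of $!$-transforms on $W$. By Theorem \ref{necessary} and the proof of Corollary \ref{summand}, their local types are constant on the members of a finite cover of $W$ by linear pieces. On each piece, \eqref{schanuel} shows that $\Cone(\psi_0)\oplus B^{\oplus r}[1]$ has constant type. So does $\Cone(\phi)\oplus B^{\oplus 2r}[1]$ away from $\one$, after shrinking $W$, and hence so does $\Cone(\phi)$. Proposition \ref{sufficient} below, which uses only Proposition \ref{extend} for $\sS$, now gives $\Cone(\phi)\in\sS$.
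\end{proof}

For $M\in D^b_{coh}(\Gamma)$, consider the ideal of all $f\in\Gamma$ such that $f\cdot\mathrm{id}_M$ factors through a $!$-transform. Let $Z(M)\subset X$ be its zero set. Then $M$ is a summand of a $!$-transform if and only if $Z(M)=\emptyset$. By clearing denominators, $\rho\notin Z(M)$ if and only if $M_\rho\in\sS$.

\begin{prop}\label{sufficient}
Let $M\in D^b_{coh}(\Gamma)$. Let $W\subset X$ be an open set which is a finite union of linear pieces, on each of which $M$ has constant local type. Then $W\cap Z(M)=\emptyset$.
\end{prop}
\begin{proof}
We use induction on $\dim G$, the case $\dim G=0$ being trivial.

Let $\rho$ lie on one of the pieces of positive dimension. We claim that $\rho\notin Z(M)$. After a translation, $\rho=\one$ and the piece is open in $\Char(G/H)$ with $H\neq G$. The quotient map by this subtorus is the restriction $q:X\to\Char(H)$. By Lemma \ref{product}, there is $N\in D^b_{coh}(\Gamma_H)$ with $M\cong q^*N$ on a neighborhood $W'\subset W$ of $\one$.

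Since $q$ has a homomorphic section, the local type of $M$ at $\sigma\in W'$ determines that of $N$ at $q(\sigma)$. Moreover, $q$ sends linear pieces to linear pieces, since it maps $\Char(G/H')$ onto $\Char(H/(H\cap H')^0)$ by an open map. So $N$ and $q(W')$ satisfy the hypothesis of the proposition on $H$. By induction, $N_\one$ is a summand of $\sM_!(\sF)_\one$ for some $\sF\in D^b_c(H,\bC)$. By \eqref{push} for the inclusion $H\subset G$, the complex $q^*\sM_!(\sF)$ is a $!$-transform on $G$. This proves the claim.

It follows that $W\cap Z(M)$ is finite. If $\rho$ is one of its points, then $\rho$ is isolated in $Z(M)$. So the ideal defining $Z(M)$ contains a system of parameters at $\rho$. Proposition \ref{extend} gives $M_\rho\in\sS$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A summand of $\sM_*(\sF)$ is linearly constructible by Theorem \ref{necessary} and Corollary \ref{summand}. Conversely, if $M$ is linearly constructible, then so is $M^\vee$. By Proposition \ref{sufficient} with $W=X$, the complex $M^\vee$ is a summand of a $!$-transform. By \eqref{dual}, $M$ is a summand of some $\sM_*(\sF)$.

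The bounds in (a)--(c) are necessary by Theorem \ref{known}(ii), since $\sV^i(M)\subset\sV^i(G,\sF)$. For the converse, use the $t$-structure of Theorem \ref{tstr}(a), with truncation functors $\tau^p$. If the bound in (a) holds, then $M=\tau^p_{\leq0}M$ by Lemma \ref{adapted}. Hence $M$ is a summand of
$$\tau^p_{\leq0}\sM_*(\sF)=\sM_*({}^p\tau_{\leq0}\sF).$$
In the same way, $M$ is a summand of $\sM_*({}^p\tau_{\geq0}\sF)$ in case (b), and of $\sM_*({}^p\mathcal H^0(\sF))$ in case (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
On an affine torus, linear constructibility means finiteness of the set of local types. A module $M$ always satisfies both bounds. Indeed, $\sV^i(M)=\emptyset$ and $\codim\sV^{-i}(M)\geq i$ for $i>0$, because $\Gamma$ is regular.
\end{proof}

The next two examples prove Proposition \ref{sharp}.

\begin{ex}\label{global}
Let $G=T'\times\bC^*$ with $T'=(\bC^*)^2$. Write $\Gamma'=\Gamma_{T'}=\bC[x^{\pm1},y^{\pm1}]$ and $\Gamma=\Gamma'[z^{\pm1}]$. The ring $\widehat\Gamma=\Gamma'((z))$ is flat over $\Gamma$ and faithfully flat over $\Gamma'$. We first show that for every $\sF\in D^b_c(G,\bC)$ there is a $\Gamma'$-module $\Phi$ with
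\begin{equation}\label{extended}
H^0(\sM_!(\sF))\otimes_\Gamma\widehat\Gamma\cong\Phi\otimes_{\Gamma'}\widehat\Gamma.
\end{equation}
Let $K$ be the direct image with proper supports of $\sF\otimes\sL_{T'}$ on $\bC^*$. It is a constructible complex of $\Gamma'$-modules, and $\sM_!(\sF)=R\Gamma_c(\bC^*,K\otimes_\bC\sL_{\bC^*})$. Choose a closed simple polygonal half-line $Y\subset\bC^*$ going to $\infty$, outside of which $K$ has locally constant cohomology.

The contribution of the annulus $\bC^*\setminus Y$ is an iterated extension of shifted cones of maps $zu-1$ on $\Psi[z^{\pm1}]$. Here $u$ is an automorphism of a finitely generated $\Gamma'$-module $\Psi$. These maps are invertible over $\widehat\Gamma$. The contribution of $Y$ is $R\Gamma_c(Y,K)\otimes_{\Gamma'}\Gamma$, since $\sL_{\bC^*}$ is trivial on $Y$. This proves \eqref{extended}.

The subtori $\{y=1\}$ and $\{y=x^2\}$ of $\Char(T')$ meet transversally at $x=\pm1$. Let $Z'$ be their union, and $Z=Z'\times\bC^*\subset X$. The module $\sO_{Z'}$ is the kernel of a surjection from the sum of the structure sheaves of the two subtori onto a module of length two. So it is a $!$-transform by Lemma \ref{adjoint}, and so is $\sO_Z$ by \eqref{push}. Since $\sO_Z^\vee\cong\sO_Z[-1]$, we get $\sO_Z\cong\sM_*(\sP)$, and $\sP$ is perverse by Theorem \ref{known}(ii).

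Let $N$ be the line bundle on $Z$ obtained by gluing the trivial bundles on the two components by $1$ along $x=1$ and by $z$ along $x=-1$. Suppose that $N$ is a $!$-transform. By faithful flatness, the module $\Phi$ in \eqref{extended} is a line bundle on $Z'$, so it is given by two constant gluing factors. Comparing gluings gives a unit $w\in\bC[x^{\pm1}]((z))$ such that $w(1,z)$ and $w(-1,z)$ have different orders in $z$. This is impossible, because the lowest coefficient of $w$ is a unit of $\bC[x^{\pm1}]$.

By \eqref{dual}, the module $\Ext^1_\Gamma(N,\Gamma)$ is not of the form $\sM_*(\sF)$. Yet it is locally isomorphic to $\sO_Z$.
\end{ex}

\begin{ex}\label{local}
Let $G$ be a simple abelian surface, so that $\sM_*=\sM_!$ and $\Gamma=\bC[t_1^{\pm1},\dots,t_4^{\pm1}]$. Put $x_j=(t_j-1)^2$, and consider the complex in degrees $-1,0,1$
$$M=\Big[\Gamma\xrightarrow{(x_1,x_2,x_3,x_4)^t}\Gamma^4\xrightarrow{(x_2,-x_1,x_4,-x_3)}\Gamma\Big].$$
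Away from $\one$ it is a vector bundle of rank two. So it satisfies all conditions of Theorem \ref{main}. Suppose that $M_\one\cong\sM_*(\sF)_\one$.

Let $U$ be the punctured spectrum of $R$. A complex $E$ of finite free $R$-modules in degrees $[-1,1]$ has $R\Gamma_\fm E\in D^{\geq3}$. So $E\cong\tau_{\leq1}R\Gamma(U,E|_U)$ is determined by its restriction to $U$. In particular, the bundle $M|_U$ is not trivial. Line bundles on $U$ are trivial and $H^1(U,\sO_U)=0$, so $M|_U$ is not an extension of line bundles.

Proper linear subvarieties of $X$ are points. Hence $\sP\mapsto\sM_*(\sP)|_U$ is an exact functor from perverse sheaves to vector bundles. It follows that $M|_U\cong\sM_*(\sP)|_U$ for a composition factor $\sP$ of ${}^p\mathcal H^0(\sF)$. Since $\sP$ is simple and not constant, $H^i(G,\sP)=0$ for $|i|\geq2$. Therefore $\sM_*(\sP)_\one\cong M_\one$.

The differential of $M$ vanishes modulo $\fm^2$. By \eqref{fiber}, the connecting maps in the cohomology of $\sP\otimes(0\to\bC\to L\to\bC\to0)$ vanish for every such extension $L$. In other words, $H^1(G,\bC)$ acts by zero on $H^*(G,\sP)$. Then so does $H^2(G,\bC)=\bigwedge^2H^1(G,\bC)$. But $H^{-1}(G,\sP)\cong\bC$, and an ample class maps it isomorphically onto $H^1(G,\sP)$, by the Hard Lefschetz theorem for simple perverse sheaves \cite{Mo}. This is a contradiction.
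\end{ex}

\section{Applications}\label{appl}

\subsection{Realization of cohomology jump loci}
\begin{proof}[Proof of Corollary \ref{realize}]
The conditions are necessary by \cite[Theorems 1.1, 1.2 and Corollary 5.6]{LMW}. Assume that they hold. For each $i$ and each component $W$ of $Z^i$, we construct $\sF\in D^b_c(G,\bC)$ with
$$W\subset\sV^i(G,\sF)\quad\text{and}\quad\sV^j(G,\sF)\subset Z^j\text{ for all }j.$$
By (1) there are finitely many pairs $(i,W)$. The direct sum of the complexes $\sF$ has jump loci $Z^j$, and it is perverse by Theorem \ref{known}(ii).

Choose a component $V\supset W$ of $Z^0$. After a twist, $V=\Char(G/H)$ and $W=\Char(G/H')$ with $H\subset H'$. If $-s(V)\leq i\leq a(V)$, then $\sF=\bC_H[\dim H]$ works by (2) and (3). Otherwise put $k=i-a(V)$ if $i>0$, and $k=i+s(V)$ if $i<0$. Let $K=H'/H$ and $c=\dim\Char(K)=\dim V-\dim W$. By (1), $0<|k|\leq c$.

We claim that there is $\sF_k\in D^b_c(K,\bC)$ with the following properties: $\sV^j(K,\sF_k)\subset\{\one\}$ for $j\neq0$, with equality for $j=k$, and $\sV^j(K,\sF_k)=\emptyset$ unless $j$ lies between $0$ and $k$. By duality, it suffices to prove this for $\sV^j_c$ and both signs of $k$. Lemma \ref{adjoint}(i) and Corollary \ref{resolution} give a complex $\sP_c\to\dots\to\sP_0$ of free perverse sheaves on $K$ whose transform resolves $\Gamma_K/\fm=\bC$. For $k>0$, take $\sP_k\to\dots\to\sP_0$ in degrees $0,\dots,k$. For $k<0$, take $\sP_c\to\dots\to\sP_{c+k}$ in degrees $k,\dots,0$. The resolution is exact on all fibers away from $\one$, while $\Tor_0(\bC,\bC)$ and $\Tor_c(\bC,\bC)$ are nonzero. This proves the claim.

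Let $f:H'\to K$ be the quotient map, a topologically trivial fibration. Let $\sF$ be the extension by zero of $f^*\sF_k[\dim H]$ to $G$. If $\rho\notin V$, then $L_\rho$ is nontrivial on the fibers of $f$, so $H^*(G,\sF\otimes L_\rho)=0$. If $\rho\in V$, then $\rho$ induces a character $\bar\rho$ of $K$, which is trivial exactly when $\rho\in W$. In this case
$$H^*(G,\sF\otimes L_\rho)\cong H^{*+\dim H}(H,\bC)\otimes H^*(K,\sF_k\otimes L_{\bar\rho}).$$
The first factor is nonzero exactly in the degrees $[-s(V),a(V)]$. So $W\subset\sV^i(G,\sF)$, and $\sV^j(G,\sF)\subset V$ for $j$ in this interval. For all other $j$, the locus $\sV^j(G,\sF)$ lies in $W$, and it is empty unless $j$ lies between $0$ and $i$. By (2) and (3), $\sF$ has the required properties.
\end{proof}

\subsection{Jump ideals of quasi-projective manifolds}
The cohomology jump ideals of a complex $(M,d)$ of free modules are the ideals of minors of $d^{i-1}\oplus d^i$ of size $\operatorname{rank}M^i-k+1$. They commute with localization and depend only on the quasi-isomorphism class of $M$ \cite[Section 2]{BW15}.

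\begin{proof}[Proof of Corollary \ref{varieties}]
By the projection formula, $M=R\Gamma(Y,\alb^*\sL)$ is isomorphic to $\sM_*(R\alb_*\bC_Y)$. So it is linearly constructible by Theorem \ref{necessary}. The local type of $N$ at a character is determined by that of $M$. Hence $N$ is linearly constructible too.

Let $x$ be an associated prime of $N$, of codimension $c$. By the Auslander--Buchsbaum formula, $x\in\sV^{-c}(N)$. This set has codimension at least $c$, so $x$ is the generic point of one of its components. That component is linear by Corollary \ref{summand}.
\end{proof}

\begin{thebibliography}{BW20}

\bibitem[AJS]{AJS} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez, M. Saor\'in, \emph{Compactly generated $t$-structures on the derived category of a Noetherian ring}, J. Algebra 324 (2010).

\bibitem[AB]{AB} D. Arinkin, R. Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. 10 (2010).

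\bibitem[Au]{Au} M. Auslander, \emph{Representation theory of finite-dimensional algebras}, Contemp. Math. 13 (1982).

\bibitem[Be]{Be} A. Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[BSS]{BSS} B. Bhatt, C. Schnell, P. Scholze, \emph{Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. 24 (2018).

\bibitem[Bo]{Bo} K. Bongartz, \emph{A generalization of a theorem of M. Auslander}, Bull. London Math. Soc. 21 (1989).

\bibitem[BW15]{BW15} N. Budur, B. Wang, \emph{Cohomology jump loci of differential graded Lie algebras}, Compos. Math. 151 (2015).

\bibitem[BW20]{BW20} N. Budur, B. Wang, \emph{Absolute sets and the decomposition theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[Ep]{Ep} R. Ephraim, \emph{Isosingular loci and the Cartesian product structure of complex analytic singularities}, Trans. Amer. Math. Soc. 241 (1978).

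\bibitem[GL]{GL} O. Gabber, F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

\bibitem[Gu]{Gu} R. Guralnick, \emph{Lifting homomorphisms of modules}, Illinois J. Math. 29 (1985).

\bibitem[Ka]{Ka} M. Kashiwara, \emph{$t$-structures on the derived categories of holonomic $\mathcal D$-modules and coherent $\mathcal O$-modules}, Mosc. Math. J. 4 (2004).

\bibitem[KW]{KW} T. Kr\"amer, R. Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. 24 (2015).

\bibitem[LMW]{LMW} Y. Liu, L. Maxim, B. Wang, \emph{Perverse sheaves on semi-abelian varieties}, Selecta Math. 27 (2021); arXiv:1804.05014.

\bibitem[Mo]{Mo} T. Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules}, Mem. Amer. Math. Soc. 185 (2007).

\bibitem[RS]{RS} A. Roy Choudhury, K. V. Shuddhodan, \emph{Artin vanishing along the $\ell$-adic tower of an abelian variety}, arXiv:2609.35404.

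\bibitem[Sch]{Sch} C. Schnell, \emph{Holonomic $D$-modules on abelian varieties}, Publ. Math. IH\'ES 121 (2015).

\bibitem[Sw]{Sw} R. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978).

\bibitem[Ta]{Ta} R. Takahashi, \emph{Classifying thick subcategories of the stable category of Cohen--Macaulay modules}, Adv. Math. 225 (2010).

\bibitem[Yu]{Yu} Ze Yun, \emph{Generic vanishing for Dolbeault cohomology of mixed Hodge modules on abelian varieties}, arXiv:2610.22678.

\end{thebibliography}

\end{document}
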